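# A parity proof of the Sin–Xiang formula for the dimension of LU(3,q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sin and Xiang proved that, for every odd prime power $q$, the parity-check matrix of the code $\mathrm{LU}(3,q)$ has 2-rank $(q^3+2q^2-3q+2)/2$. We give a short proof using only counting and linear algebra. The sets $\{v\in\mathbb F_q^3 : u\cdot v\ne1\}$ form a basis of the space of binary words, and each of them is either a disjoint union of rows of the matrix or meets every row in an even number of points. The proof uses no characters, field extensions or group actions, and it yields explicit binary bases of the codes.

## 1. The theorem and its history

Equip $\mathbb F_q^4$, with standard basis $e_0,\dots,e_3$, with the alternating form
$$(v,w)=v_0w_3-v_3w_0+v_1w_2-v_2w_1 .$$
Let $P_1$ be the set of 1-dimensional subspaces not orthogonal to $e_0$. Let $L_1$ be the set of totally isotropic 2-dimensional subspaces that meet $\langle e_0,e_1\rangle$ trivially. Let $M=M(P_1,L_1)$ be the incidence matrix, with rows indexed by $P_1$ and columns by $L_1$. The two binary codes with parity-check matrices $M$ and $M^{\mathsf T}$ are the $\mathrm{LU}(3,q)$ codes.

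**Theorem 1** (Sin and Xiang [7]). *For every odd prime power $q$,*
$$\operatorname{rank}_{\mathbb F_2}M=\frac{q^3+2q^2-3q+2}{2}.$$
*Hence both $\mathrm{LU}(3,q)$ codes have dimension $(q^3-2q^2+3q-2)/2$.*

### Previous work

Kim, Peled, Perepelitsa, Pless and Friedland [5] introduced the codes and conjectured the dimension formula. The proof in [7] starts from the 2-rank of the whole symplectic generalized quadrangle, due to Bagchi, Brouwer and Wilbrink [2]. It then uses modular representations of a point stabilizer in $\mathrm{Sp}(4,q)$ and Clifford's theorem.

As recorded in [6], Vandendriessche [8] extended the formula to other coefficient fields in which $q\neq0$. The real rank also follows from the spectrum of the Wenger graphs, determined by Cioabă, Lazebnik and Li [4]. For even $q$ the 2-rank obeys a different formula, proved by Arslan [1].

The simplest previous proof that I know is that of Sin, Sorci and Xiang [6, §§2 and 4.1]. They view $M$ as an incidence matrix of points and lines in affine space, and prove a rank formula for all such *linear representations*. Their argument proceeds as follows.

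1. Extend the coefficient field by a primitive $p$-th root of unity, where $p=\operatorname{char}\mathbb F_q$.
2. Match linear forms with characters of the translation group, using the trace.
3. Expand a line in characters, using Fourier inversion and a character sum.
4. Determine the submodule generated by a line, using idempotents of the group algebra.

This identifies the rank with the number of polynomials of degree at most 2 that have a root in $\mathbb F_q$.

### What is new

We keep the affine model and the final count of polynomials from [6], and remove all four steps above. In their place we use the $q^3$ sets
$$A_u=\{v\in\mathbb F_q^3: u\cdot v\neq 1\},\qquad u\in\mathbb F_q^3 .$$
The new observation is that these sets form a basis over $\mathbb F_2$, each member of which lies in the row space or in the null space of $M$. This comes down to three parities: $q^2+q+1$ is odd, while $q+1$ and $q-1$ are even.

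Two ingredients have precedents. Recovering a point from the planes through it is the usual inversion of the finite Radon transform; see Bolker [3]. Differences of parallel planes occur as codewords in [6, §3.2], where they are called *capacitor words*. There, the fact that they span the code is deduced from the rank formula by a further character computation. Here, planes give the rank formula directly.

Section 2 is the entire proof, including the passage from the symplectic definition to coordinates. It uses none of the cited results. Section 3 records two by-products.

## 2. Proof of Theorem 1

### Coordinates

Each element of $P_1$ is spanned by a unique vector of the form $(c,b,-a,1)$. A 2-dimensional subspace complementary to $\langle e_0,e_1\rangle$ has a unique basis of the form $(y,x,1,0)$, $(z,y',0,1)$. The alternating form takes the value $y-y'$ on this pair, so the subspace is totally isotropic exactly when $y'=y$. Thus $L_1$ is parametrized by the triples $(x,y,z)\in E:=\mathbb F_q^3$.

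Incidence means $(c,b,-a,1)=-a(y,x,1,0)+(z,y,0,1)$, that is,
$$y=ax+b,\qquad z=ay+c .$$
These are the defining equations of [5]. For fixed $(a,b,c)$, their solutions form the affine line
$$(0,\,b,\,ab+c)+\mathbb F_q\,d_a,\qquad\text{where } d_a=(1,a,a^2).$$
As $b$ and $c$ vary, we obtain each line with direction $d_a$ exactly once.

Identify subsets of $E$ with their indicator vectors in $\mathbb F_2^E$. Then *the rows of $M$ are exactly the affine lines of $E$ with directions $d_a$, $a\in\mathbb F_q$.* Let $R$ be their span, and let $R^\perp$ be the null space of $M$.

### Step 1. The sets $A_u$, $u\in E$, form a basis of $\mathbb F_2^E$

Their span contains $A_0=E$. It therefore contains every plane missing the origin, since such a plane has the form $\{v:u\cdot v=1\}=E+A_u$. A plane through the origin is the sum of $E$ and the $q-1$ other planes parallel to it. So the span contains all planes.

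A point $v$ lies on $q^2+q+1$ planes, an odd number. Any other point lies on $q+1$ of these planes, an even number. Hence the planes through $v$ sum to $\{v\}$.

So the $q^3$ vectors $A_u$ span the $q^3$-dimensional space $\mathbb F_2^E$, and they form a basis.

### Step 2. Each $A_u$ lies in $R$ or in $R^\perp$

For $u=(u_0,u_1,u_2)$, put $f_u(t)=u_0+u_1t+u_2t^2$. Along a line with direction $d_a$ we have
$$u\cdot(v+s\,d_a)=u\cdot v+s\,f_u(a)\qquad(s\in\mathbb F_q).$$

- If $f_u$ has a root $a\in\mathbb F_q$, then $v\mapsto u\cdot v$ is constant on each line with direction $d_a$. So $A_u$ is a disjoint union of rows, and $A_u\in R$.
- If $f_u$ has no root in $\mathbb F_q$, then $v\mapsto u\cdot v$ takes the value $1$ exactly once on each row. So $A_u$ meets every row in $q-1$ points, an even number, and $A_u\in R^\perp$.

### Step 3. Counting

Let $r$ be the number of $u\in E$ for which $f_u$ has a root in $\mathbb F_q$. By Steps 1 and 2,
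$$\dim R\ge r,\qquad \dim R^\perp\ge q^3-r .$$
By rank–nullity the two dimensions add up to $q^3$, so both inequalities are equalities.

The polynomials counted by $r$ are the zero polynomial and the nonzero scalar multiples of the $q$ polynomials $t-a$ and of the $q(q+1)/2$ polynomials $(t-a)(t-a')$, where $a=a'$ is allowed. Therefore
$$\operatorname{rank}_{\mathbb F_2}M=r=1+(q-1)\left(q+\frac{q(q+1)}2\right)=\frac{q^3+2q^2-3q+2}{2}.$$
Since $M$ is a $q^3\times q^3$ matrix, both codes have dimension $q^3-r=(q^3-2q^2+3q-2)/2$. $\blacksquare$

## 3. Two by-products

### Explicit binary bases

Spanning sets for both codes are given in [6, §3]. The proof above gives bases. When $f_u(a)=0$, let $S_{u,a}\subseteq P_1$ index the rows with direction $d_a$ that are contained in $A_u$. For each $u$ such that $f_u$ has a root in $\mathbb F_q$, fix one such root $a_u$.

**Corollary 2.** *Let $q$ be odd.*

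1. *The sets $A_u$ for which $f_u$ has no root in $\mathbb F_q$ form a basis of the code $\ker M$. The remaining sets $A_u$ form a basis of its dual.*
2. *The vectors $S_{u,a}+S_{u,a_u}$, where $f_u(a)=0$ and $a\ne a_u$, form a basis of the code $\ker M^{\mathsf T}$.*

*Proof.* Part 1 follows from the two equalities in Step 3.

For part 2, note that $M^{\mathsf T}$ sends a set of row indices to the sum of those rows. Thus $M^{\mathsf T}S_{u,a}=A_u$. For fixed $a$, there are $q^2$ vectors $S_{u,a}$, and they are independent because their images $A_u$ are. Vectors belonging to different values of $a$ have disjoint supports. So the $q^3$ vectors $S_{u,a}$ form a basis of $\mathbb F_2^{P_1}$.

By Step 1, a combination $\sum\lambda_{u,a}S_{u,a}$ lies in $\ker M^{\mathsf T}$ exactly when $\sum_a\lambda_{u,a}=0$ for every $u$. The stated vectors form a basis of this solution space. $\blacksquare$

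### The general rank formula

The same argument proves the full rank theorem of [6], so the simplification does not depend on restricting to dimension three or to binary coefficients.

**Theorem 3** (Sin, Sorci and Xiang [6, Theorem 1.1]). *Let $q$ be any prime power, let $n\ge2$, and let $F$ be a field in which $q\ne0$. Let $K$ be a set of nonzero vectors in $E=\mathbb F_q^n$. Let $R\subseteq F^E$ be spanned by the indicator functions of the affine lines with direction in $K$. Then $\dim R$ is the number of $u\in E$ such that $u\cdot d=0$ for some $d\in K$.*

*Proof.* For $u\in E$, define $g_u\in F^E$ by
$$g_u(v)=\begin{cases}1-q&\text{if }u\cdot v=1,\\ 1&\text{otherwise.}\end{cases}$$
For $F=\mathbb F_2$ this is the indicator function of $A_u$.

The span of the $g_u$ contains $g_0=\mathbf 1$. It therefore contains the indicator $(\mathbf 1-g_u)/q$ of each hyperplane missing the origin and, as in Step 1, the indicator of every hyperplane. The indicators of the hyperplanes through a point $v$ sum to
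$$q^{n-1}\,\mathbf 1_{\{v\}}+(1+q+\dots+q^{n-2})\,\mathbf 1 .$$
Since $q\ne0$ in $F$, the span contains each $\mathbf 1_{\{v\}}$. So the $q^n$ functions $g_u$ form a basis of $F^E$.

If $u\cdot d=0$ for some $d\in K$, then $g_u$ is constant on each line with direction $d$, so $g_u\in R$. Otherwise, the sum of $g_u$ over any line with direction in $K$ is $(1-q)+(q-1)=0$, so $g_u\in R^\perp$. Since $\dim R+\dim R^\perp=q^n$, the functions of the first kind form a basis of $R$. $\blacksquare$
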